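# A short proof that highly connected Hamiltonian strongly chordal graphs need not be cycle extendable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rong, Li, Wang and Yang proved that Hendry's cycle extension conjecture fails even for strongly chordal graphs of any given connectivity, and even if a cycle may be extended by any bounded number of vertices. We give a one-page proof of their theorem with the same bound on the order. It treats all parameters at once and uses no induction, no case analysis and no outside results.

## 1. Introduction

Graphs are finite and simple. A vertex is *universal* if it is adjacent to all other vertices. A *hole* is an induced cycle of length at least four. A *sun* consists of a clique $y_1,\dots,y_r$ and an independent set $x_1,\dots,x_r$, with $r\ge3$, where $x_i$ is adjacent exactly to $y_i$ and $y_{i+1}$ (indices modulo $r$). As in [6], a graph is *strongly chordal* if it has no hole and no induced sun. See Farber [2] for equivalent definitions.

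Let $R$ be a set of positive integers. A graph is *$R$-cycle extendable* if for every non-Hamiltonian cycle $C$ there is a cycle $D$ with $V(C)\subseteq V(D)$ and $|V(D)|-|V(C)|\in R$.

### Previous results

Hendry [3] conjectured that every Hamiltonian chordal graph is $\{1\}$-cycle extendable. Lafond and Seamone [4] gave counterexamples of every order $n\ge15$, and asked whether strong chordality or high connectivity restores the conjecture. Arangno [1] conjectured that Hamiltonian chordal graphs are $\{1,2\}$-cycle extendable. The following theorem settles all three problems in the negative.

**Theorem 1** (Rong, Li, Wang and Yang [6, Theorem 1.1]). *Let $R$ be a nonempty set of positive integers with maximum $t$. For all integers $k\ge0$ and $n\ge14+t+2k$, there is a $(k+2)$-connected Hamiltonian strongly chordal graph on $n$ vertices that is not $R$-cycle extendable.*

The proof in [6] has four stages:

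1. A 15-vertex graph is analysed directly.
2. The case $k=0$ is deduced by induction on the number of vertices added to the cycle.
3. The case $k\ge1$ is proved separately. This examines the three ways in which two disjoint paths can pair up four end vertices, with further subcases.
4. Twin vertices are added to reach order $n$.

Independently, Lafond, Seamone and Sherkati [5] settled the three problems using three related families of graphs. Their argument for strongly chordal graphs with $R=\{1\}$ and connectivity two is short. For high connectivity they use a blow-up whose order is quadratic in the connectivity, so their results do not give Theorem 1. I know of no proof of the full theorem other than that in [6].

### What is new

We prove the following statement directly.

**Theorem 2.** *For all integers $k\ge0$ and $m\ge1$, there is a $(k+2)$-connected Hamiltonian strongly chordal graph $G$ on $13+2k+m$ vertices, with a cycle $C$ of length $13+2k$, such that every cycle whose vertex set properly contains $V(C)$ is Hamiltonian. For $k=0$, the graph $G$ is even $3$-connected.*

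Theorem 1 follows by taking $m=n-13-2k$. Every extension of $C$ then adds exactly $m>t$ vertices.

The main new step is to examine a single maximal run of added vertices on the longer cycle, instead of tracing the whole cycle. One chain of forced edges shows that this run contains every vertex missed by $C$. The chain does not depend on $k$, on $m$, or on how the end vertices are paired, so it replaces stages 1–3 together. Stage 4 is unnecessary because $m$ is free.

We also take $G$ to be the full join of a small gadget with a clique. This makes the connectivity and the two required cycles immediate. As a by-product, the bound for 3-connected graphs improves from $n\ge16+t$ to $n\ge14+t$. In particular, Hendry's conjecture has a 3-connected strongly chordal counterexample on 15 vertices.

### What is borrowed

The gadget is not new. Apart from its isolated vertices, the graph $F$ below is the graph $G_t-\{u_2,u_3\}$ of [6], which derives from the example in [4]. For $m=t+1$, our $G$ is the graph of [6] with six edges added to make $u_2$ and $u_3$ universal. Forcing edges by vertices of small degree goes back to [4], and both [5] and [6] obtain contradictions from prematurely closed cycles. The count in Step 4 is a form of the path count used in [6] for $k\ge1$.

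## 2. Proof of Theorem 2

**Construction.** Start with the path
$$P=a\,b\,z_1\cdots z_m\,c\,d\,e,$$
and put $Z=\{z_1,\dots,z_m\}$. Attach leaves $a',b',c',d',e'$ to $a,b,c,d,e$ respectively, giving the following tree.

```
 a'   b'                      c'   d'   e'
 |    |                       |    |    |
 a -- b -- z1 -- ... -- zm -- c -- d -- e
```

Add a vertex $u$ adjacent to all vertices of $P$ and to $c'$, and then add $k$ isolated vertices. Call the result $F$. Its vertices of degree one are $a',b',d',e'$.

Let $G$ be obtained from $F$ by adding a set $K$ of $k+2$ universal vertices. Then $G$ has $(m+10)+1+k+(k+2)=13+2k+m$ vertices.

**Step 1: connectivity.** Deleting fewer than $k+2$ vertices leaves a universal vertex, so $G$ is $(k+2)$-connected. If $k=0$, then $G-K=F$ is also connected, so $G$ is 3-connected.

**Step 2: strong chordality.** Holes and suns have no universal vertex and no vertex of degree at most one. A hole or induced sun in $G$ therefore avoids $K$, and hence also avoids $a',b',d',e'$ and the isolated vertices of $F$. Among the remaining vertices $u$ is universal, so it is avoided too. What remains is a tree, which contains no hole or sun.

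**Step 3: the two cycles.** Consider these two pairs of disjoint paths in $F$:
$$a'\,a\,b\,b'\qquad\text{and}\qquad d'\,d\,c\,c'\,u\,e\,e',$$
$$a'\,a\,u\,c'\,c\,z_m\cdots z_1\,b\,b'\qquad\text{and}\qquad d'\,d\,e\,e'.$$
Either pair, together with the $k$ isolated vertices, gives $k+2$ disjoint paths. Join them into a cycle by placing one vertex of $K$ between each path and the next. The first pair gives a cycle $C$ with $V(C)=V(G)\setminus Z$. The second gives a Hamiltonian cycle.

Now let $D$ be any cycle whose vertex set properly contains $V(C)$. It remains to show that $D$ contains all of $Z$.

**Step 4: forced edges.** At most $2|K|=2k+4$ edges of $D$ join $K$ to $F$. Each of the $k$ isolated vertices of $F$ needs two such edges, and each of $a',b',d',e'$ needs at least one. These requirements already total $2k+4$. So each of $a',b',d',e'$ has exactly one neighbour in $K$ on $D$, and

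$$\text{at } u,\text{ at } c' \text{ and at every vertex of } P,\text{ the cycle } D \text{ uses only edges of } F. \tag{$*$}$$

In particular, $D$ contains the edges $bb'$, $cc'$ and $c'u$.

**Step 5: one run contains all of $Z$.** Let $Q$ be a maximal subpath of $D$ with all its vertices in $Z$, possibly a single vertex. Let $x$ and $y$ be the vertices just before and just after $Q$ on $D$. They are distinct, since $D$ has more than one vertex outside $Z$. By $(*)$ and the maximality of $Q$, both lie in $\{b,c,u\}$.

Suppose that one of them is $u$, say $x=u$. Then the two neighbours of $u$ on $D$ are $c'$ and an end of $Q$, so $au\notin E(D)$. The only other neighbours of $a$ in $F$ are $a'$ and $b$, so $(*)$ gives $ab\in E(D)$. The two neighbours of $b$ on $D$ are thus $a$ and $b'$, so $y\ne b$. Hence $y=c$. But then $D$ contains the cycle $u\,Q\,c\,c'\,u$ and so equals it. This is impossible, since $a\in V(D)$.

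Therefore $\{x,y\}=\{b,c\}$, and $xQy$ is a path between $b$ and $c$ with all its vertices on $P$. Since $P$ is an induced path of $G$, it follows that $V(Q)=Z$. So $D$ is Hamiltonian. ∎

## References

[1] D. C. Arangno, *Hamiltonicity, Pancyclicity, and Cycle Extendability in Graphs*, Ph.D. thesis, Utah State University, 2014.

[2] M. Farber, Characterizations of strongly chordal graphs, *Discrete Math.* 43 (1983), 173–189.

[3] G. R. T. Hendry, Extending cycles in graphs, *Discrete Math.* 85 (1990), 59–72.

[4] M. Lafond and B. Seamone, Hamiltonian chordal graphs are not cycle extendable, *SIAM J. Discrete Math.* 29 (2015), 877–887. arXiv:1311.5863.

[5] M. Lafond, B. Seamone and R. Sherkati, Further results on Hendry's Conjecture, *Discrete Math. Theor. Comput. Sci.* 24:2 (2022), #1. arXiv:2007.07464.

[6] G. Rong, W. Li, J. Wang and Y. Yang, Cycle extendability of Hamiltonian strongly chordal graphs, arXiv:2007.04698 (2020).
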